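# The Minimal Work Principle for Classical Systems with and without Ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to the minimal work principle, slow driving is the cheapest way to change the parameters of a thermally isolated system prepared in equilibrium. The known classical derivation requires the observable of work to be ergodic. We consider smooth single-well systems with two or more degrees of freedom and drop this requirement. For a generic such system, the least work allowed by Liouville's theorem can be approached by varying one parameter at arbitrarily small speed, provided the parameter may tremble with arbitrarily small amplitude. Whenever this bound can be approached, ergodicity is necessary as well as sufficient for the original principle, in which "slow" refers to a characteristic time of the system. The original principle therefore fails generically. With two degrees of freedom it fails even in the limit of infinitely slow driving.

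---

The formulations of the second law were found by studying macroscopic bodies. Whether they hold for a few trapped particles or a small circuit has to be decided from mechanics. The minimal work principle suits this purpose, since it involves only energies and the speed of a process.

Allahverdyan and Nieuwenhuizen [1] derived the principle for classical systems with an ergodic observable of work. Their argument joins two facts: Liouville's theorem bounds the work from below [2], and slow ergodic driving reaches the bound because it conserves the enclosed phase-space volume [3]. They left multidimensional non-ergodic systems open, although smooth Hamiltonians are generically not ergodic [4]. Later studies of work fluctuations [5,6] and of optimal work extraction [7] also appeal to ergodicity when they identify slow driving as optimal. For non-ergodic systems, there are models and numerical evidence showing irreversible slow cycles [8]. It also follows from [9] that the optimal final state can be approached without ergodicity, given $N+1$ specially chosen control potentials of unrestricted strength for $N$ degrees of freedom. Here we show that one generic potential, driven at arbitrarily small speed, is enough. We then use this fact to prove a converse of the result of [1].

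Let $z=(q,p)\in\mathbb R^{2N}$ and
$$H_R(z)=\tfrac12p^2+U(q)+R\,w(q),\qquad 0\le R\le 1. \tag{1}$$
Here $w=\partial_RH_R$ is the observable of work. We assume throughout that:

- $w$ belongs to $C_b^\infty$, the space of smooth functions bounded together with all their derivatives;
- the second derivatives of $U$ belong to $C_b^\infty$, and $q\cdot\nabla U\ge c_0q^2$ for large $|q|$, with $c_0>0$;
- for each $R$, the only critical point of $U+Rw$ is a non-degenerate minimum.

These conditions survive small changes of $U$ and $w$ in $C_b^\infty$. A property is *generic* if it holds on a countable intersection of open dense sets of pairs $(U,w)$ in this topology.

A protocol is a continuous, piecewise $C^1$ function $R_t\in(0,1)$ leading from $a$ to $b$. Its length is $L=\int|\dot R_t|dt$, and it generates a phase-space map $\Psi$. The initial state is $\rho_a\propto e^{-\beta H_a}$, with temperature $T=1/\beta$ and averages $\langle\cdot\rangle$. The work is
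$$W=\langle H_b\circ\Psi-H_a\rangle. \tag{2}$$
For $R_t=r(t/\tau)$, $0\le t\le\tau$, we write $W(r,\tau)$ and put $\widetilde W(r)=\limsup_{\tau\to\infty}W(r,\tau)$. The principle reads:

**(P)** $\widetilde W(r)\le W(r,\tau)$ for every profile $r$ and every $\tau>0$.

In [1] a process counts as slow when $\tau$ greatly exceeds a characteristic time of the system. Such a time should not depend on the amplitude of the process. Since even a sudden change wastes only work of order $(b-a)^2$, we formalize its existence as follows:

**(S)** For linear ramps, $(W-\widetilde W)/(b-a)^2\to0$ as $\tau\to\infty$, uniformly for $a\ne b$ in compact subsets of $(0,1)$.

Let $\Omega(E,R)$ be the volume of $\{H_R\le E\}$, and let $\mu(E,R)$ be the microcanonical average of $w$. We call $w$ *ergodic at $R$* if its time average $\bar w$ at fixed $R$ equals $\mu(H_R,R)$ almost everywhere. Define $\phi$, $B_R$ and $W_*$ by
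$$\Omega(\phi(E,R),b)=\Omega(E,R),\qquad B_R=\phi(H_R,R),\qquad W_*=\langle B_a-H_a\rangle. \tag{3}$$
Thus $B_R(z)$ is the final energy that $z$ would have if $\Omega$ were conserved. The bound of [1,2] is $W\ge W_*$.

**Theorem 1.** *Let $N\ge2$. For generic $(U,w)$, and for all $a,b,\beta$ and $\varepsilon>0$, there is a protocol with $W<W_*+\varepsilon$ that has speed $|\dot R_t|<\varepsilon$ and differs from a monotone function of time by less than $\varepsilon$. In particular,*
$$\inf_{\rm protocols}W=W_*\quad\text{for all }a,b. \tag{4}$$

**Theorem 2.** *Let $N\ge1$ and fix $\beta$. If $w$ is ergodic at every $R$, then (4), (P) and (S) hold. Conversely, suppose that (4) holds. Then (P) is equivalent to the adiabatic invariance of $\Omega$, and (P) and (S) together imply that $w$ is ergodic at every $R\in(0,1)$.*

Apart from (S), the first assertion of Theorem 2 is the result of [1]. The proofs take five steps. The letter $C$ denotes constants that may change from line to line.

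**1.** We first relate the excess work to the change of $\Omega$. The function $\mu$ is smooth with bounded derivatives. Near the bottom of the well this follows from the Morse lemma. At high energies it follows from
$$\partial_E\!\int g\,\delta(E-H_R)\,dz=\int{\rm div}(g\xi)\,\delta(E-H_R)\,dz,\qquad \xi=\frac{z}{z\cdot\nabla H_R},$$
and from $\partial_R\delta(E-H_R)=-w\,\partial_E\delta(E-H_R)$, because $\xi$ and its derivatives are bounded there.

Since $\partial_R\Omega=-\mu\,\partial_E\Omega$, the map $\phi(\cdot,R)$ is the flow of $dE/dR=\mu$ from $R$ to $b$. Hence $\phi-E$, all derivatives of $\phi$, and $1/\partial_E\phi$ are bounded. Put $X=B_a(z)$ and $Y=H_b(\Psi z)$. As $B_b=H_b$ and $\{B_R,H_R\}=0$,
$$Y-X=\int dt\,\dot R_t\,v_{R_t}(z_t),\qquad v_R\equiv\partial_RB_R=(w-\mu)\,\partial_E\phi. \tag{5}$$
The variable $Y-X$ also appears in [6]. Adiabatic invariance of $\Omega$ means that $\langle(Y-X)^2\rangle\to0$ as $\tau\to\infty$, for every profile.

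Write $\rho_a=f(X)$, so that $-f'/f=\beta/\partial_E\phi$ lies between positive constants. By Liouville's theorem, the sets $\{X\le E\}$ and $\{Y\le E\}$ have equal volume. Therefore $\int dz\int_X^Yf(E)\,dE=0$. Subtracting this from $W-W_*=\langle Y-X\rangle$ gives
$$W-W_*=\int dz\int_X^Y|f'(E)|\,(Y-E)\,dE\ \ge0. \tag{6}$$
By (5), $|Y-X|\le CL$. For protocols of length at most $L$ we thus have
$$C_L^{-1}\langle(Y-X)^2\rangle\le W-W_*\le C_L\langle(Y-X)^2\rangle, \tag{7}$$
with $C_L$ independent of the duration.

**2.** Next we ask how far a state can be mixed at negligible cost. Fix $R$, omit it from $H$ and $B$, and let $\Phi_t$ be the frozen flow. A *tremor* is a protocol that starts and ends at $R$ and obeys $|R_t-R|<\varepsilon$ and $|\dot R_t|<\varepsilon$. Waiting is a tremor, and so is any succession of tremors.

Let $\psi$ be a smooth increasing function with bounded derivatives and with $\int(1+H^2)e^{-2\psi(H)}dz<\infty$. It will be chosen in step 3. Put
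$$G=e^{2\psi(H)},\qquad \|\sigma\|_G^2=\int G\sigma^2dz.$$
Any protocol changes $H$ by a bounded amount, so it acts on densities as a bounded operator in this norm. The norms for different $R$ are equivalent, and they dominate the $L^1$ and $L^2$ norms.

Let $\rho$ be a bounded probability density with $\|\rho\|_G<\infty$. Let $\mathcal K$ be the closed convex hull of its images under tremors. Every tremor maps $\mathcal K$ into itself. For $\kappa>0$, the functional
$$J(\sigma)=\int\sigma B\,dz+\kappa\|\sigma\|_G^2$$
has a unique minimizer $\sigma$ on $\mathcal K$, which is again a bounded probability density. By convexity of $\mathcal K$,
$$\kappa\|\sigma'-\sigma\|_G^2\le J(\sigma')-J(\sigma),\qquad\sigma'\in\mathcal K. \tag{8}$$
Waiting leaves $J$ unchanged, so $\sigma$ is an integral of the frozen motion. It is also cheap to reach when $\kappa$ is small:
$$\int\sigma B\,dz\le\int\rho B\,dz+\kappa\|\rho\|_G^2. \tag{9}$$

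For a smooth function $u$ supported in $(-1,1)$, define
$$h=\int u(t)\,w\circ\Phi_t\,dt,\qquad\text{so that}\qquad\{H,h\}=\int \dot u(t)\,w\circ\Phi_t\,dt.$$
We claim that the distribution $\{\sigma,h\}$ is square integrable and that
$$\|\{\sigma,h\}\|_2\le C\Big(\|e^{-\psi(H)}\{H,h\}\|_2+\sup|\psi'(H)\{H,h\}|\Big), \tag{10}$$
with $C$ independent of $u$. In words, a modulation that barely changes the energy barely changes $\sigma$.

It suffices to treat real $u$. For small $\eta$ of either sign, $R+\eta u(t)$ is a tremor. Let $\Psi_\eta$ be its evolution over $[-1,1]$, composed on both sides with $\Phi_{-1}$, so that $\Psi_0$ is the identity. The frozen flow preserves $\sigma$, $J$ and the norm. Hence (8) applies to $\sigma_\eta=\sigma\circ\Psi_\eta^{-1}$.

If $q_t^\eta$ is the driven trajectory, Hamilton's equations give, for any smooth $g$,
$$\partial_\eta(g\circ\Psi_\eta)=\{g\circ\Psi_\eta,h_\eta\},\qquad h_\eta=\int u\,w(q_t^\eta)\,dt,$$
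$$H\circ\Psi_\eta-H=\eta\int\dot u\,w(q_t^\eta)\,dt.$$
Here $h_0=h$. Both time integrals are bounded, together with their derivatives in $\eta$ and $z$, uniformly in $z$. We may therefore differentiate
$$J(\sigma_\eta)=\int(\sigma\,B\circ\Psi_\eta+\kappa\sigma^2\,G\circ\Psi_\eta)\,dz$$
under the integral sign. The first derivative vanishes at the minimum $\eta=0$. Call the second derivative $J''$. Since $(\sigma_\eta-\sigma)/\eta\to-\{\sigma,h\}$ as distributions, (8) and weak compactness yield
$$2\kappa\|\{\sigma,h\}\|_G^2\le J''.$$

At $\eta=0$ we have $\partial_\eta^2(g\circ\Psi_\eta)=\{\{g,h\},h\}+\{g,\partial_\eta h_\eta\}$. The last term does not contribute to $J''$. Indeed, $B$ and $G$ are functions of $H$, so this term gives an integrable first integral multiplied by $\{H,\partial_\eta h_\eta\}$, which is the bounded time derivative of a bounded function. Integrating the other term by parts along the bounded Hamiltonian field of $h$, we find
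$$J''=-\int\{\sigma,h\}\,\big(\partial_E\phi+4\kappa\sigma G\psi'\big)\{H,h\}\,dz.$$
The Cauchy–Schwarz inequality now gives (10).

**3.** We now construct a dense set of observables $w$ for which (10) forces $\sigma$ to depend on the energy alone. The mechanism is familiar from plasma physics: a wave of small phase velocity turns momenta while hardly changing energies [10]. Reducing a mixing problem to the absence of regular invariants is in the spirit of [11].

Starting from any admissible $w_0$, add a series of ripples:
$$w=w_0+\sum_{j\ge j_0}s_j\cos(k_j\,n_j\cdot q),\qquad s_j=k_j^{-j}. \tag{11}$$
The unit vectors $n_j$ are dense in the sphere, and each $k_j$ is chosen large after its predecessors are fixed. For large $j_0$, the difference $w-w_0$ is arbitrarily small in $C_b^\infty$.

Choose a real, smooth, nonzero function $A_0$ supported in $(1,2)$, and define $u_0$ by $\int u_0(t)e^{ixt}dt=A_0(x)$. Then $u_0$ decays rapidly and all its moments vanish. Let $\chi$ be a smooth cutoff supported in $(-1,1)$ and equal to 1 near $0$. Omitting the index $j$, take
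$$u(t)=ck\,u_0(ckt)\chi(t),\qquad A(x)=A_0(x/c),\qquad 0<c\le1.$$
For large $k$, uniformly in $R$, we claim that
$$|\{H,h\}|\le Cck\ \text{ everywhere},\qquad|\{H,h\}|\le Ccks\ \text{ for }H\le k, \tag{12}$$
$$h=\tfrac s2\big[e^{ikn\cdot q}A(n\cdot p)+e^{-ikn\cdot q}A(-n\cdot p)+o(1)\big]. \tag{13}$$
Here $C$ is independent of $c$ and $j$. The remainder in (13), together with its derivatives $\partial_p$ and $k^{-1}\partial_q$, tends to zero on compact sets as $k\to\infty$.

To prove this, split $w=w^-+V+w^+$. Here $V$ is the $j$th ripple, $w^-$ contains $w_0$ and the earlier ripples, and $w^+$ contains the later ones. The later wave numbers are taken so large that $\|w^+\|_{C^2}\le s/k$. Let $q_t$ and $q_t^-$ be the trajectories from $z$ in the potentials $U+Rw$ and $U+Rw^-$. Gronwall's inequality gives, for $|t|\le1$ and all $z$,
$$|q_t-q_t^-|=O(skt^2),\quad|\partial_q(q_t-q_t^-)|=O(sk^2t^2),\quad|\partial_p(q_t-q_t^-)|=O(sk^2|t|^3).$$
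Moreover, $\int|u||t|^mdt=O(k^{-m})$ and $\int|\dot u||t|^mdt=O(k^{1-m})$. Replacing $w(q_t)$ by $w^-(q_t^-)+V(q_t)$ in the defining integrals therefore changes each of $h$, $\partial_ph$, $k^{-1}\partial_qh$ and $k^{-1}\{H,h\}$ by $O(s/k)$.

The function $w^-(q_t^-)$ does not depend on $k$, and its $m$th time derivative is $O((1+|H|)^{m/2})$. The moments of $u$ decay faster than any power of $k$. By Taylor's formula, this term contributes $O(k^{1-m/2})$ to $h$ and $\{H,h\}$ on $H\le k$, for every $m$. The same holds for its $z$-derivatives on compact sets. This is negligible, because $s=k^{-j}$ with $j$ fixed.

The term $V(q_t)$ contributes at most $s\|\dot u\|_1\le Ccks$ to $\{H,h\}$. Together with the general bound $|\{H,h\}|\le\|\dot u\|_1\sup|w|$, this proves (12). Inserting $q_t=q+pt+O(t^2)$, $\partial_qq_t=1+O(t^2)$ and $\partial_pq_t=t+O(|t|^3)$ into $V(q_t)$ proves (13). We choose $k_j$ so that both estimates hold for $c=1,\frac12,\dots,\frac1j$, with remainders below $1/j$ on $|z|\le j$.

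The weight $\psi$ serves to control the fast particles, for which only the first bound in (12) is available. Put $\psi(0)=0$, $\psi'=s_{j_0}$ below $k_{j_0}$, and $\psi'=s_j$ on $[k_j,k_{j+1}-1]$. On the remaining unit intervals, interpolate $\psi'$ with a fixed smooth monotone profile. On $[k_j,k_{j+1}]$ we then have
$$\psi(E)\ge \tfrac12s_{j-1}k_j+s_j(E-k_j)-1.$$
The integral of $(1+H^2)e^{-2\psi(H)}$ over this energy layer is at most $e^{-s_{j-1}k_j}$ times a power of $k_j$. For large $k_j$ this is below $2^{-j}s_j^2$. Consequently, for all $j>j_0$,
$$\psi'(E)\le s_j\ \text{ for }E\ge k_j,\qquad\int_{H>k_j}(1+H^2)e^{-2\psi(H)}dz\le s_j^2. \tag{14}$$
Combining (10), (12) and (14), we obtain
$$\|\{\sigma,h\}\|_2\le Cc\,k_js_j, \tag{15}$$
where $C$ depends on neither $c$ nor $j$.

Let $\zeta(z)\in\mathbb R^N$ be smooth, with compact support away from $p=0$. Test (15) against
$$g=e^{-ikn\cdot q}A(n\cdot p)\,n\cdot\zeta,\qquad \|g\|_2\le C\sqrt c.$$
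The second term in (13) vanishes on the support of $g$. The oscillating factors cancel in the first, and so
$$\int g\{\sigma,h\}\,dz=\int\sigma\{h,g\}\,dz=\frac{iks}2\Big[\int\sigma\,n\cdot\partial_p\big(A^2\,n\cdot\zeta\big)\,dz+o(1)\Big].$$
Let $j\to\infty$ along a subsequence on which $n_j$ converges to a given unit vector $n$. This yields
$$\Big|\int\sigma\,n\cdot\partial_p\big(A(n\cdot p)^2\,n\cdot\zeta\big)\,dz\Big|\le Cc^{3/2}.$$

Now integrate over $n$, divide by $c$, and let $c\to0$. The matrix $c^{-1}\int A(n\cdot p)^2\,n\otimes n\,dn$ converges, with its derivatives, to a positive constant times $|p|^{-1}$ times the projector orthogonal to $p$. Hence
$$\int\sigma\,\partial_p\cdot(\zeta_\perp/|p|)\,dz=0$$
for every $\zeta$, where $\zeta_\perp$ is the component orthogonal to $p$.

For $N\ge2$ the sphere is connected, so $\sigma$ does not depend on the direction of $p$. Regard it as a function of $q$ and $H$. Then $\{\sigma,H\}=0$ says that $p\cdot\partial_q\sigma=0$ for all directions of $p$. The sublevel sets of a single well are connected, so $\sigma$ is a function of $H$ alone. By the definition of $v_R$,
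$$\int\sigma\;v_R\circ\Phi_t\,dz=0\quad\text{for all }t. \tag{16}$$

**4.** We can now prove Theorem 1. Take $w$ as in (11), and divide the interval from $a$ to $b$ into equal steps of size $\delta\le\varepsilon/2$. The Gibbs state has finite norm $\|\cdot\|_G$, since $\psi'\to0$.

At each node, apply steps 2 and 3 to the current density $\rho$, with small $\kappa$. By (9) and the definition of $\mathcal K$, a random choice among finitely many tremors produces an averaged density $\rho'$ with
$$\|\rho'-\sigma\|_1\le\delta,\qquad\int\rho'B_R\,dz\le\int\rho B_R\,dz+\delta^2.$$
Then move to the next node at speed $\varepsilon/2$. This takes at most unit time. Positions and energies differ from those of the frozen motion by $O(\delta)$, uniformly in $z$, so that $v_{R_t}(z_t)=v_R(\Phi_tz)+O(\delta)$. By (5) and (16), the move changes the mean of $B_R$ by $O(\delta^2)$, with a constant independent of the state. The new density is again bounded and has finite norm.

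Summing over the $|b-a|/\delta$ steps gives an average work $W_*+O(\delta)$. The average runs over finitely many deterministic protocols, and one of them does at least as well as the average. This proves the assertion for the dense set (11).

Let $\mathcal O_m$ be the set of pairs $(U,w)$ for which the assertion holds with $\varepsilon=1/m$, for all $a,b\in[1/m,1-1/m]$ and $\beta\in[1/m,m]$. We have shown that it is dense. To see that it is open, note that the endpoints of a protocol can be shifted by adding a small linear function of time. Both $W$ and $W_*$ then depend continuously on $(U,w,a,b,\beta)$, and all the required inequalities are strict. By compactness, finitely many protocols and their shifts serve all $(a,b,\beta)$ for all nearby pairs. Theorem 1 holds on $\bigcap_m\mathcal O_m$.

**5.** To prove Theorem 2, define
$$D(t_0,R)=\int\rho_R\Big[\frac1{t_0}\int_0^{t_0}(w-\mu)\circ\Phi_t\,dt\Big]^2dz.$$
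This function is continuous in $R$ and satisfies $D(2t_0,R)\le D(t_0,R)$. By the mean ergodic theorem it tends to $D_\infty(R)=\int\rho_R(\bar w-\mu)^2dz$. In particular $D\ge D_\infty$, which is a form of Mazur's bound [12].

Suppose that $w$ is ergodic at every $R$. By Dini's theorem, $D(2^m,R)\to0$ uniformly on compact sets. As in the usual averaging argument [3], cut the process $r(t/\tau)$ into blocks of duration $t_0=2^m$. For $\tau\to\infty$, the motion within a block is uniformly close to the frozen one. The derivative of $r$ is nearly constant in each block, apart from a bounded number of blocks at corners. The density never exceeds $C\rho_{R_t}$, because energy changes are bounded. Equation (5) and the triangle inequality give
$$\langle(Y-X)^2\rangle^{1/2}\le CL\big[\max_RD(t_0,R)^{1/2}+o(1)\big],$$
where the maximum runs over the range of $r$. For linear ramps the $o(1)$ is uniform in $a$ and $b$. By (7), $\widetilde W=W_*$, and (4), (P) and (S) follow.

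For the converse, assume (4). By (7), adiabatic invariance of $\Omega$ is equivalent to $\widetilde W(r)=W_*$ for all $r$, and this implies (P).

Now assume (P). We show that the slow work cannot depend on the profile. Take two profiles $r,r'$ from $a$ to $b$, each of duration $\tau$, with maps $\Psi,\Psi'$ and final densities $\rho,\rho'$. Run $r$ and then the reverse of $r'$. This cycle has the map
$$\Psi_{\rm cyc}=\Theta\,\Psi'^{-1}\Theta\,\Psi,\qquad\Theta(q,p)=(q,-p).$$
Its work vanishes in the sudden limit, so by (P) it also vanishes in the slow limit. For a cycle, $W_*=0$ and $X=H_a$. Hence (7) gives
$$\int|\rho'\circ\Theta-\rho|\,dz=\int|\rho_a\circ\Psi_{\rm cyc}-\rho_a|\,dz=\langle|e^{-\beta(Y-X)}-1|\rangle\to0.$$
Both $\rho$ and $\rho'$ are bounded by $C\rho_b$, and $H_b\circ\Theta=H_b$. Therefore $W(r,\tau)-W(r',\tau)\to0$. Using (P) again,
$$\widetilde W(r)=\widetilde W(r')\le W(r',\tau')\quad\text{for all }r',\tau'.$$
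Together with (4), this gives $\widetilde W(r)=W_*$.

Finally, assume (S) as well. In a linear ramp, let $b\to a$ at fixed $\tau$. Equations (5) and (7) give
$$\liminf_{b\to a}\frac{W-W_*}{(b-a)^2}\ge C^{-1}D(\tau,a)\ge C^{-1}D_\infty(a).$$
Since $\widetilde W=W_*$, condition (S) forces $D_\infty(a)=0$. Thus $w$ is ergodic at $a$, and Theorem 2 is proved.

*Limits of the original principle.* Theorem 2 turns non-ergodicity into a violation of the principle. Such violations are typical, even for a single well that always confines.

**Theorem 3.** *Fix $a\in(0,1)$ and $\beta$. For $N\ge2$ and generic $(U,w)$, conditions (P) and (S) cannot both hold. For $N=2$ and generic $(U,w)$, there is $c_1>0$ such that, for all small $\delta>0$, every monotone protocol from $a$ to $a+\delta$ obeys*
$$W\ge W_*+c_1\delta^2, \tag{17}$$
*whatever its duration. In this case (P) itself is false.*

Let $E_0(R)$ be the minimal energy, $\omega_j(R)$ the normal frequencies, and $I_j$ the normal-mode actions. At $R=a$ we require that:

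- the $\omega_j$ have no resonance of order four or less;
- the matrix $\Lambda$ in the quartic Birkhoff term $\frac12\sum\Lambda_{ij}I_iI_j$ is invertible and, for $N=2$, satisfies $\Lambda_{11}\omega_2^2-2\Lambda_{12}\omega_1\omega_2+\Lambda_{22}\omega_1^2\ne0$;
- the rates $\gamma_j=\partial_R\ln\omega_j$ are not all equal.

These conditions are open. They are dense because $U+aw$ and $w$ can be varied independently. The quadratic and quartic Taylor terms of $U+aw$ adjust $\omega_j$ and $\Lambda$ freely, and the Hessian of $w$ then adjusts the $\gamma_j$.

In normal-mode coordinates $y$, we have $H_R=E_0+\sum\omega_jI_j+O(|y|^3)$. The change of coordinates is canonical and smooth in $R$. Differentiating in $R$ therefore gives
$$w=E_0'+\sum_j\gamma_j\omega_jI_j+\{\Gamma,H_a\}+O(|y|^3), \tag{18}$$
where the polynomial $\Gamma$ generates that change. The bracket averages to zero in any invariant measure of compact support.

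Let $\gamma_1$ be the largest rate. Let $\mathcal N$ be the region where $\Delta/2<H_a-E_0<\Delta$ and $\omega_1I_1>(1-x)(H_a-E_0)$. The microcanonical measure shares the energy equally among the modes, to leading order. For small fixed $x$ and small $\Delta$, (18) thus shows that
$$w-\mu\ \text{ has positive mean in every invariant probability measure on }\mathcal N. \tag{19}$$

We use two standard conclusions of KAM theory, valid under the conditions above [13].

1. Invariant tori on which each $I_j$ is constant up to $o(\Delta)$ fill a fraction of $\{H_a\le E_0+\Delta\}$ that tends to one as $\Delta\to0$.
2. For $N=2$ and small $\Delta$, the isoenergetic theorem with parameters provides smooth coordinates $(\theta_1,\theta_2,\alpha,H_R)$ on a subdomain of $\mathcal N$. They range over the product of a two-torus and a rectangle, and they depend smoothly on $R$ near $a$. There is a closed set $\mathcal C$ of positive measure, independent of energy and of $R$, such that every torus with $\alpha\in\mathcal C$ is invariant and has rotation number $\alpha$.

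By the first statement, $\mathcal N$ contains an invariant set of positive volume. By (19), $w$ is not ergodic at $a$. Theorems 1 and 2 now give the first claim of Theorem 3.

For $N=2$, choose a nonzero Lipschitz function $F_1(\alpha)\ge0$, compactly supported in the coordinate interval, with $F_1'=0$ outside $\mathcal C$. This is possible because $\mathcal C$ has positive measure. Put $F_R=F_1(\alpha)F_2(H_R)$, where $F_2\ge0$ is a smooth bump in the energy interval, and extend $F_R$ by zero. A frozen trajectory either lies on an invariant torus or stays in a gap between such tori, where $F_1$ is constant. Hence $F_R$ is an exact integral of the frozen motion.

The function $Q_R=\rho_RF_R$ is then also an integral, and it is Lipschitz in $(z,R)$. Along any driven trajectory,
$$\Big|\frac d{dt}Q_{R_t}(z_t)\Big|\le C|\dot R_t|.$$
In a monotone protocol it follows that $Q_a(z)=Q_{R_t}(z_t)+O(\delta)$, and both $Q$-terms vanish outside a fixed bounded set. Equation (5) and Liouville's theorem give
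$$\langle F_a\,(Y-X)\rangle=\int_a^{a+\delta}\!dR\int Q_Rv_R\,dz+O(\delta^2)=\delta\int Q_a\,(w-\mu)\,dz+O(\delta^2),$$
uniformly in the duration. The last integral is positive by (19). The Cauchy–Schwarz inequality and (7) yield (17). By Theorems 1 and 2, (P) is false. This proves Theorem 3.

The hypothesis (4) cannot be omitted from Theorem 2, nor genericity from Theorem 1. Suppose that $U$ and $w$ are sums of functions of single coordinates. Each one-dimensional subsystem is ergodic and the work is additive, so (P) and (S) hold. Yet $w$ is not ergodic if the $\gamma_j$ differ, and so (4) fails.

This separable case also shows the size of the effect. It is realized by a particle in an anisotropic trap, or by uncoupled LC circuits with a tunable capacitance. Put $\lambda_j=\omega_j(b)/\omega_j(a)$. A slow ramp conserves each action, whereas the optimum conserves $\Omega$. To leading order at low temperature,
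$$\widetilde W=T\sum_j(\lambda_j-1),\qquad W_*=NT\Big[\Big(\prod_j\lambda_j\Big)^{1/N}-1\Big].$$
For two modes, one of which has its frequency multiplied by four, these values are $3T$ and $2T$. A sufficiently small addition of the form (11) hardly changes $W_*$, or the cost of a ramp of given duration. It nevertheless allows a protocol with tremors to save a third of the work. The tremors have small amplitude and speed, but their frequencies may be high, and our proof gives no bound on the time they need.

*In conclusion,* ergodicity is not needed to approach the minimal work at arbitrarily small speed. For a generic single-well system with at least two degrees of freedom, the driven parameter can itself supply the missing mixing at vanishing cost. The original principle, which only slows down a fixed profile, then requires ergodicity if the system is to have a characteristic time, and it fails generically. For two degrees of freedom, every monotone protocol over a short interval is beaten by a margin that persists at infinite duration. For $N\ge3$ we have reduced (P) alone, without (S), to the adiabatic invariance of $\Omega$, but have not decided it, since invariant tori no longer divide the energy shell. Potentials with several wells also remain outside our results.
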